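\documentclass[a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\sc A strange term under control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the heat equation in a domain with many small holes, which carry Dirichlet, Neumann or Robin conditions. The control acts on a fixed open set.

We prove that the equation is null controllable uniformly in the distance $\eps$ between the holes, in any time and any dimension, if the holes have size $O(\eps^2)$ and the zeroth-order term they generate stays bounded. This answers a question of Zuazua about small holes. In dimensions two, three and four the result includes the critical size of Cioranescu and Murat, and the optimal controls converge to the optimal control of the equation with the strange term.

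The proof rests on a unique continuation estimate that is uniform in $\eps$ at all frequencies.
\end{abstract}

\section{Introduction}

The heat equation in a smooth bounded domain can be driven to zero in any time by a source acting on any open subset \cite{LR95,FI}. If the domain has many small holes this remains true, but the known bounds on the control depend on the holes. In this paper we give a bound that does not.

\smallskip
The stationary problem in such domains is well understood. Dirichlet holes at distance $\eps$ from one another and of radius $\eps^{n/(n-2)}$ produce a potential in the limit equation, the ``strange term'' \cite{MK,CM}. Robin holes with a fixed coefficient do so at radius $\eps^{n/(n-1)}$ \cite{Kaizu}. Canevari, Cherednichenko and Zarnescu \cite{CCZ} recently divided the Robin coefficient by the total area of the holes, and obtained a family of strange terms joining the Neumann case to the Dirichlet one.

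\smallskip
Less is known about control. Zuazua asked whether null controllability of the heat equation is uniform in perforated domains of dimension $n\geq2$, and in particular whether it is so when the holes are small enough compared with their number; see the open problems in \cite{MZ,Zuazua}. Donato and Nabil \cite{DN} proved uniform \emph{approximate} controllability in periodically perforated domains. Cioranescu, Donato and Zuazua \cite{CDZ} treated the wave equation with small holes, with controls acting on the holes too. For oscillating coefficients, uniform null controllability is known in one dimension \cite{LZ,AE}. The unique continuation estimates of periodic homogenisation \cite{KZ,AKS} concern scales larger than the period, whereas null controllability involves all frequencies. We know of no uniform null controllability result from a fixed control region in the presence of a strange term.

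\smallskip
To handle Robin holes we use an idea of \cite{CCZ}. When the Robin coefficient is measured against the total area of the holes, their surface energy becomes a bounded bulk term, and it is found by multiplying test functions by a positive corrector that satisfies the Robin condition. We replace each hole by a bulk term at a length scale chosen according to the frequency, which may be much smaller than $\eps$. The resulting bulk term grows as the scale decreases, but a Carleman estimate can absorb it up to eigenvalues of order $\eps^{-12/5}$. Beyond that threshold we change the Carleman weight, by digging a logarithmic well at every hole. The wells cost a factor $\exp(C\eps^{-2})$, which the dissipation compensates because $12/5>2$.

Several other ingredients are borrowed. A separate treatment of low and high frequencies appears in \cite{LZ}. The use of two weights, each covering the critical points of the other, is due to Burq \cite{Burq}. The wells exploit the fact that $\log\abs{x}$ is subharmonic on every two-dimensional plane (see e.g.\ \cite{HL}). The final iteration is Miller's form \cite{Miller} of the method of Lebeau and Robbiano.

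\medskip
\noindent\textbf{Main novelty.}
We prove a quantitative unique continuation estimate in perforated domains, at all frequencies, whose constants are independent of the number, position and size of the holes in a class that contains the critical scaling. Uniform null controllability follows from it.

\paragraph{Statement of the problem.}
Let $\Omega\subseteq\R^n$, $n\geq2$, be a bounded, connected, smooth open set, and let $\omega\subseteq\Omega$ be open and nonempty. Let $D$ be a nonempty smooth open set such that $\overline D$ lies in the open unit ball and $\R^n\setminus\overline D$ is connected. In the model example, $\Omega_\eps$ is obtained from $\Omega$ by removing the holes
\begin{equation}\label{model}
\eps z+r_\eps\overline D,\qquad z\in\Z^n,\quad \eps z\in\Omega,\quad \dist(\eps z,\partial\Omega)\geq\eps .
\end{equation}
We exclude holes that meet $\partial\Omega$, since they could disconnect the domain. Following \cite{CCZ}, we let $\mu_\eps:=\eps^{-n}r_\eps^{n-1}\sigma(\partial D)$ be the area of the holes per unit volume, and consider
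\begin{equation}\label{Peps}\tag{P$_\eps$}
\begin{cases}
\partial_ty-\Delta y=f\mathbf 1_\omega&\text{in }\Omega_\eps\times(0,T),\\
\partial_\nu y+\beta\mu_\eps^{-1}y=0&\text{on }(\partial\Omega_\eps\setminus\partial\Omega)\times(0,T),\\
y=0&\text{on }\partial\Omega\times(0,T),\\
y(0)=y^0&\text{in }\Omega_\eps .
\end{cases}
\end{equation}
Here $\nu$ is the outer normal to $\Omega_\eps$, and $\beta=\infty$ stands for the Dirichlet condition. A \emph{null control} is a function $f\in L^2(\omega\times(0,T))$ for which $y(T)=0$. If there is one, there is a unique one of least norm, which we call \emph{optimal}.

\paragraph{The uniform bound (in the model example).}
At the critical size, the limit problem is
\begin{equation}\label{P0}\tag{P$_0$}
\partial_ty-\Delta y+Vy=f\mathbf 1_\omega\ \text{ in }\Omega\times(0,T),\qquad y=0\ \text{ on }\partial\Omega\times(0,T),\qquad y(0)=y^0 .
\end{equation}
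The constant $V$ is the capacitary term of \cite{CM} if $\beta=\infty$, and the term $\beta\kappa_*(\beta)$ of \cite{CCZ} if $\beta<\infty$.

\begin{theorem}\label{th:intro}
Suppose that either $n\in\{3,4\}$, $r_\eps=\eps^{n/(n-2)}$ and $\beta\in(0,\infty]$, or $n=2$, $r_\eps=\exp(-\eps^{-2})$ and $\beta=\infty$. There exist $C,\eps_0>0$ such that, for all $\eps\leq\eps_0$, $T\in(0,1]$ and $y^0\in L^2(\Omega)$, Problem \eqref{Peps} has a null control, and the optimal one satisfies
\[
\norm{f_\eps}_{L^2(\omega\times(0,T))}\leq e^{C/T^5}\norm{y^0}_{L^2(\Omega)} .
\]
Moreover, as $\eps\to0$, $f_\eps$ converges strongly in $L^2(\omega\times(0,T))$ to the optimal null control of \eqref{P0}.
\end{theorem}

The bound needs no periodicity. It holds in every dimension for holes of size $O(\eps^2)$ whose strange term is bounded (Theorem~\ref{th:control} below). We do not treat larger holes. In particular, the critical size in dimension $n\geq5$ and holes occupying a fixed fraction of the volume are not covered. We do not claim that the power of $T$ is sharp.

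\paragraph*{Outline of the paper structure.}
Section~\ref{sect:abstract} contains the general assumptions and results. In Section~\ref{sect:hole} we study a single hole and estimate its strange term at a given scale. Section~\ref{sect:uc} proves the unique continuation estimate, and Section~\ref{sect:control} derives the control results from it. In Section~\ref{sect:example} we return to the model example and to other scalings.

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{An abstract setting and the model example}\label{sect:abstract}

\subsection{Description of the abstract setting}

\paragraph*{Geometry of the holes.}
We fix $\Omega$, $\omega$, $D$ as above and a number $R\geq1$. Given a small $\eps>0$, we consider finitely many holes $H_j:=x_j+r_j\overline D$, with $x_j\in\Omega$ and $r_j>0$, and constants $b_j\in[0,\infty]$. We assume the following.
\begin{enumerate}[label=(C\textsubscript{\arabic*}),ref=C\textsubscript{\arabic*}]
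\item\label{C1} $\abs{x_i-x_j}\geq\eps$ for $i\neq j$, and $\dist(x_j,\partial\Omega)\geq\eps$ for all $j$.
\item\label{C2} For every $j$ we have $r_j\leq R\eps^2$, and either $b_j=\infty$ or $b_jr_j\leq R$.
\end{enumerate}

\paragraph*{The critical scaling.}
Put $\capa(r):=r^{n-2}$ if $n\geq3$ and $\capa(r):=1/\abs{\log r}$ if $n=2$. Our last assumption is:
\begin{enumerate}[label=(C\textsubscript{\arabic*}),ref=C\textsubscript{\arabic*},resume]
\item\label{C3} $\min\{b_jr_j^{n-1},\,\capa(r_j)\}\leq R\eps^n$ for all $j$.
\end{enumerate}
For periodic spherical holes in dimension $n\geq3$, the strange term of \cite{CCZ} is comparable to this minimum divided by $\eps^n$. Thus \eqref{C3} says that the strange term is bounded.

\paragraph*{The control problem.}
Let $\Omega_\eps:=\Omega\setminus\bigcup_jH_j$. Let $L=L_\eps$ be the nonnegative self-adjoint operator in $L^2(\Omega_\eps)$ associated with the form
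\[
a(u,v):=\int_{\Omega_\eps}\nabla u\cdot\nabla v\dd x+\sum_{b_j<\infty}b_j\int_{\partial H_j}uv\dd\sigma .
\]
The form is defined on the functions in $H^1(\Omega_\eps)$ that vanish on $\partial\Omega$ and on each $\partial H_j$ with $b_j=\infty$. All functions are real. For $u$ defined on $\Omega_\eps$ we write $\norm{u}_G$ for its norm in $L^2(G\cap\Omega_\eps)$, and $\norm u:=\norm u_\Omega$. The positive constants $C$, $c$, $\eps_0$ depend only on $\Omega$, $\omega$, $D$, $R$, and we always assume $\eps\leq\eps_0$.

\begin{theorem}\label{th:control}
Under assumptions \eqref{C1}--\eqref{C3}, for all $T\in(0,1]$ and $z\in L^2(\Omega_\eps)$,
\begin{equation}\label{obs}
\norm{e^{-TL}z}^2\leq e^{C/T^5}\int_0^T\norm{e^{-tL}z}_\omega^2\dd t .
\end{equation}
Consequently, for every $y^0\in L^2(\Omega_\eps)$ the problem $\partial_ty+Ly=f\mathbf 1_\omega$, $y(0)=y^0$, has a null control in time $T$ of norm at most $e^{C/T^5}\norm{y^0}$.
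\end{theorem}

The second statement follows from the first by the usual duality argument. We deduce \eqref{obs} from an elliptic estimate. Given $\lambda\geq1$, we call \emph{$\lambda$-system} a sequence $U=(u_k)_{k\geq0}$ of functions in the domain of $L$ such that
\[
\abs U:=\Big(\sum_ku_k^2\Big)^{1/2}\in L^2(\Omega_\eps),\qquad \abs{LU}\leq\lambda\abs U\quad\text{a.e. in }\Omega_\eps .
\]
Linear operators act on $U$ componentwise. An $L^2$ estimate for scalar functions passes to sequences by summing the squares.

\begin{theorem}\label{th:uc}
Under assumptions \eqref{C1}--\eqref{C3}, every $\lambda$-system satisfies
\[
\norm U\leq\exp\big(C\lambda^{5/6}\big)\norm U_\omega .
\]
\end{theorem}

To compare different values of $\eps$, we restrict functions to $\Omega_\eps$ and extend them by zero. In this way $(L_\eps+1)^{-1}$ and $e^{-tL_\eps}$ act on $L^2(\Omega)$.

\begin{prop}\label{prop:conv}
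Consider a family of perforations satisfying \eqref{C1}--\eqref{C3}, with $\eps\to0$. Suppose that $(L_\eps+1)^{-1}\to(L_0+1)^{-1}$ strongly in $L^2(\Omega)$, where $L_0=-\Delta+V$ with Dirichlet conditions on $\partial\Omega$ and $0\leq V\in L^\infty(\Omega)$. Then, for all $T\in(0,1]$ and $y^0\in L^2(\Omega)$, the optimal null controls for $L_\eps$ converge strongly in $L^2(\omega\times(0,T))$ to the optimal null control for $L_0$.
\end{prop}

\subsection{The model example fits into the abstract setting}\label{sect:fits}

The holes \eqref{model} satisfy \eqref{C1}. Under the assumptions of Theorem~\ref{th:intro} we have $\capa(r_\eps)=\eps^n$, which gives \eqref{C3}. We also have $r_\eps\leq\eps^2$; this is where $n\leq4$ is used. If $\beta<\infty$, then $b_j=\beta/\mu_\eps$ and $b_jr_j=\beta/\sigma(\partial D)$. Hence \eqref{C2} holds too.

\section{Estimates near a single hole}\label{sect:hole}

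\subsection{Observing a hole from its surroundings}

Since $B(0,2)\setminus\overline D$ is smooth and connected, scaling shows that each $u\in H^1(B(x_j,2r_j)\setminus H_j)$ has an $H^1$ extension $Eu$ across $H_j$ with
\begin{equation}\label{ext}
\norm{\nabla Eu}_{L^2(H_j)}\leq C\norm{\nabla u}_{B(x_j,2r_j)} .
\end{equation}
Hence, if $2r_j\leq\rho\leq\eps/2$ and $u=0$ on $\partial B(x_j,\rho)$,
\begin{equation}\label{friedrichs}
\norm u_{B(x_j,\rho)}\leq C\rho\norm{\nabla u}_{B(x_j,\rho)} .
\end{equation}
Let $U$ be a $\lambda$-system and $\theta$ a Lipschitz function. Testing $Lu_k$ against $\theta^2u_k$ and dropping the nonnegative surface terms gives the Caccioppoli inequality
\begin{equation}\label{cacc}
\norm{\nabla(\theta U)}^2\leq\lambda\norm{\theta U}^2+\norm{\abs{\nabla\theta}U}^2 .
\end{equation}

We also use the classical global Carleman estimate; see \cite{FI,LR95,LR97} and the books \cite{LLR}.

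\begin{prop}\label{prop:classical}
Let $G$ be a bounded, connected, smooth open set and let $G_0\subseteq G$ be open and nonempty. There exist $\varphi_G\in C^2(\overline G)$ and $C,\tau_0>0$ such that
\[
\tau^3\norm{e^{\tau\varphi_G}u}^2_{L^2(G)}+\tau\norm{e^{\tau\varphi_G}\nabla u}^2_{L^2(G)}\leq C\norm{e^{\tau\varphi_G}\Delta u}^2_{L^2(G)}+C\tau^3\norm{e^{\tau\varphi_G}u}^2_{L^2(G_0)}
\]
for all $\tau\geq\tau_0$ and all $u\in H^2(G)$ such that either $u=0$ on $\partial G$ or $\partial_\nu u=0$ on $\partial G$.
\end{prop}

\begin{lemma}\label{lem:local}
There is $c_0>0$ with the following property. Let $100r_j\leq\rho\leq\eps/2$, $B:=B(x_j,\rho)$ and $A:=B\setminus\overline B(x_j,\rho/2)$. If $\lambda\rho^2\leq c_0$ or $\rho=100r_j$, then every $\lambda$-system satisfies
\[
\norm U_B\leq\exp\big(C+C(\lambda\rho^2)^{2/3}\big)\norm U_A .
\]
\end{lemma}
\begin{proof}
Let $\theta$ be a cut-off function equal to $1$ on $B(x_j,0.7\rho)$ and supported in $B(x_j,0.8\rho)$. By \eqref{friedrichs} and \eqref{cacc},
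\[
\norm{\theta U}^2\leq C\lambda\rho^2\norm{\theta U}^2+C\norm U_A^2 .
\]
This settles the case $\lambda\rho^2\leq c_0$.

If $\rho=100r_j$, we rescale $B\setminus H_j$ to the fixed domain $G:=B(0,100)\setminus\overline D$. Then $\lambda$ becomes $\lambda':=\lambda r_j^2$ and $b_j$ becomes $b':=b_jr_j$. Fix a smooth $\varrho$ with $\partial_\nu\varrho=1$ on $\partial D$. Set $W:=\theta e^{b'\varrho}U$ if $b'\leq R$, and $W:=\theta U$ if $b'=\infty$. Then $W$ satisfies the Neumann, respectively Dirichlet, condition on $\partial G$, and
\[
\abs{\Delta W}\leq C(1+\lambda')\abs W+C\abs{\nabla W}+C\,\mathbf 1_{\{70\leq\abs x\leq80\}}\big(\abs U+\abs{\nabla U}\big).
\]
Apply Proposition~\ref{prop:classical} with $G_0$ the rescaled annulus and $\tau$ a large multiple of $1+\lambda'^{2/3}$. The first two terms are absorbed, and the last one is estimated by \eqref{cacc}.
\end{proof}

\subsection{The strange term at a given scale}

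Fix $j$ and $\rho$ with $100r_j\leq\rho\leq\eps/2$, and let $B':=B(x_j,\rho/8)$. Denote by $a'$ the form $a$ with the integrals restricted to $B'\setminus H_j$ and $\partial H_j$. If $b_j=\infty$, it acts on functions vanishing on $\partial H_j$. The \emph{corrector} $w$ is the minimiser in
\[
\mathfrak c_j(\rho):=\min\{a'(w,w)\colon w=1\text{ on }\partial B'\}.
\]
It plays the role of the cell ground state in \cite{CCZ}. It is harmonic, satisfies the boundary condition on the hole, and $0\leq w\leq1$. Hence $\partial_\nu w\geq0$ on $\partial B'$, and $\int_{\partial B'}\partial_\nu w=\mathfrak c_j(\rho)$.

Using the constant $1$ as a competitor gives $\mathfrak c_j(\rho)\leq Cb_jr_j^{n-1}$. Using the radial harmonic function that vanishes on $\partial B(x_j,r_j)$ gives $\mathfrak c_j(\rho)\leq Cr_j^{n-2}$ if $n\geq3$, and $\mathfrak c_j(\rho)\leq2\pi/\log(\rho/8r_j)$ if $n=2$. Therefore \eqref{C2} and \eqref{C3} imply
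\begin{equation}\label{capbound}
\mathfrak c_j(\rho)\leq C\eps^{\max\{n,\,2n-4\}}\qquad\text{if }\rho\geq\eps^2 .
\end{equation}

The next lemma replaces the hole by a bulk term of size
\[
q_j(\rho):=\rho^{-n}\mathfrak c_j(\rho)+\rho^{-n-2}r_j^n .
\]

\begin{lemma}\label{lem:fill}
Let $B:=B(x_j,\rho)$. For every $u$ in the domain of $L$ there is $\tilde u\in H^2(B)$, equal to $u$ outside $B(x_j,\rho/2)$, such that
\[
\norm{\Delta\tilde u}_{L^2(B)}\leq C\norm{Lu}_B+Cq_j(\rho)\norm u_B,\qquad
\norm{\tilde u}_{L^2(B)}\leq C\rho^2\norm{Lu}_B+C\norm u_B .
\]
\end{lemma}
\begin{proof}
By scaling we may assume $x_j=0$ and $\rho=1$. We write $H$, $\mathfrak c$, $q$ for the rescaled hole and quantities, so that $q\leq C$.

\medskip\noindent\emph{Step 1: The effect of the hole on the energy.}
For $g\in C^2(\partial B')$ let $\hat g$ be its harmonic extension to $B'$, so that $\norm{\hat g}_{C^1}\leq C\norm g_{C^2}$. Consider the quadratic form
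\[
Q(g):=\min\{a'(v,v)\colon v=g\text{ on }\partial B'\}-\int_{B'}\abs{\nabla\hat g}^2 .
\]
With $v=w\hat g$ as a competitor, we have
\[
a'(w\hat g,w\hat g)=\int_{B'\setminus H}w^2\abs{\nabla\hat g}^2+a'(w,w\hat g^2)
=\int_{B'\setminus H}w^2\abs{\nabla\hat g}^2+\int_{\partial B'}g^2\,\partial_\nu w .
\]
Hence $Q(g)\leq\mathfrak c\sup g^2$. Conversely, write any competitor as $v=\hat g+z$, with $z=0$ on $\partial B'$. Since $\int_{B'}\nabla\hat g\cdot\nabla Ez=0$, inequality \eqref{ext} gives
\[
a'(v,v)\geq\int_{B'\setminus H}\big(\abs{\nabla\hat g}^2+\abs{\nabla z}^2\big)-2\int_H\nabla\hat g\cdot\nabla Ez\geq\int_{B'}\abs{\nabla\hat g}^2-C\int_H\abs{\nabla\hat g}^2 .
\]
Thus $\abs{Q(g)}\leq Cq\norm g_{C^2}^2$. By polarisation, the associated bilinear form satisfies
\begin{equation}\label{dtn}
\abs{Q(g,k)}\leq Cq\norm g_{C^2}\norm k_{C^2} .
\end{equation}

\medskip\noindent\emph{Step 2: Filling the hole.}
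Write $u=u_0+u_1$ in $B\setminus H$. Here $u_0$ solves $-\Delta u_0=Lu$, with $u_0=0$ on $\partial B$ and the given condition on $\partial H$. By \eqref{friedrichs}, $\norm{u_0}_{H^1}\leq C\norm{Lu}_B$. Let $\theta$ be smooth, equal to $0$ on $B(0,1/4)$ and to $1$ outside $B(0,1/2)$. Then the $L^2$ norms of $\theta u_0$ and $\Delta(\theta u_0)$ are at most $C\norm{Lu}_B$.

The function $u_1$ is harmonic, so its trace $g$ on $\partial B'$ satisfies $\norm g_{C^2}\leq C\norm{u_1}_B$. Moreover, $u_1$ is the minimiser in the definition of $Q(g)$. Let $u^*:=\hat g$ in $B'$ and $u^*:=u_1$ in $B\setminus B'$. For every test function $k$,
\[
\langle\Delta u^*,k\rangle=\int_{\partial B'}(\partial_\nu u_1-\partial_\nu\hat g)\,k=Q(g,k).
\]
Convolve $u^*$ with a fixed radial mollifier supported in $B(0,1/8)$. By the mean value property, the result equals $u_1$ for $1/4<\abs x<7/8$. We may thus define a smooth $\tilde u_1$ as this convolution in $B(0,1/2)$ and as $u_1$ elsewhere. By \eqref{dtn}, $\abs{\Delta\tilde u_1}\leq Cq\norm{u_1}_B$, and clearly $\norm{\tilde u_1}_{L^2(B)}\leq C\norm{u_1}_B$. The function $\tilde u:=\theta u_0+\tilde u_1$ has the required properties.
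\end{proof}

\section{Unique continuation: proof of Theorem~\ref{th:uc}}\label{sect:uc}

Fix nonempty open sets $\omega_0\Subset\omega_1\Subset\omega_2\Subset\omega$.

\subsection{Low frequencies}

\begin{lemma}\label{lem:low}
There is $c_1>0$ such that, if $1\leq\lambda\leq c_1\eps^{-12/5}$, every $\lambda$-system satisfies $\norm U\leq\exp(C\lambda^{2/3})\norm U_\omega$.
\end{lemma}
\begin{proof}
Let $\tau:=\Lambda\lambda^{2/3}$, with $\Lambda$ a large constant, and suppose that $\tau\leq c_2\eps^{-8/5}$, with $c_2\leq1$ a small constant. Both will be fixed below, and they determine $c_1$. Set $\rho:=\min\{\eps/2,1/\tau\}$. For small $\eps$ we have $\rho\geq100R\eps^2$. Also $\lambda\rho^2\leq\Lambda^{-2}\leq c_0$.

By \eqref{capbound}, $q_j(\rho)\leq Cq$, where
\[
q:=\rho^{-n}\eps^{\max\{n,\,2n-4\}}+\rho^{-n-2}\eps^{2n}.
\]
If $\rho=\eps/2$, then $q\leq C$. If $\rho=1/\tau$, we use the inequalities
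\[
\tfrac85\big(n-\tfrac32\big)\leq\max\{n,2n-4\},\qquad\tfrac85\big(n+\tfrac12\big)\leq2n,
\]
valid for all $n\geq2$, to obtain $q\leq2c_2^{1/2}\tau^{3/2}$. In both cases,
\begin{equation}\label{smallq}
\lambda+q\leq C\big(\Lambda^{-3/2}+c_2^{1/2}\big)\tau^{3/2}.
\end{equation}

Apply Lemma~\ref{lem:fill} to each component of $U$ in each of the disjoint balls $B_j:=B(x_j,\rho)$. We obtain a sequence $\tilde U$ with components in $H^2(\Omega)\cap H^1_0(\Omega)$, which agrees with $U$ outside the balls $B(x_j,\rho/2)$. By Lemma~\ref{lem:local}, $\norm U_{B_j}\leq C\|\tilde U\|_{L^2(B_j)}$. Lemma~\ref{lem:fill} then gives
\[
\|\tilde U\|_{L^2(B_j)}\leq C\norm U_{B_j},\qquad\|\Delta\tilde U\|_{L^2(B_j)}\leq C(\lambda+q)\|\tilde U\|_{L^2(B_j)} .
\]
Let $\varphi_\Omega$ be given by Proposition~\ref{prop:classical} with $G=\Omega$ and $G_0=\omega_1$. Since $\tau\rho\leq1$, the weight $e^{\tau\varphi_\Omega}$ varies by a bounded factor on each $B_j$. Therefore
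\[
\|e^{\tau\varphi_\Omega}\Delta\tilde U\|_{L^2(\Omega)}\leq C(\lambda+q)\|e^{\tau\varphi_\Omega}\tilde U\|_{L^2(\Omega)} .
\]
By \eqref{smallq}, this term is absorbed in Proposition~\ref{prop:classical} if $\Lambda$ is large and $c_2$ is small. We conclude that
\[
\norm U\leq C\|\tilde U\|_{L^2(\Omega)}\leq e^{C\tau}\|\tilde U\|_{L^2(\omega_1)}\leq Ce^{C\tau}\norm U_\omega .\qedhere
\]
\end{proof}

\subsection{Carleman weights with wells}\label{sect:wells}

By \cite[Lemma~1.1]{FI}, there is $\eta\in C^\infty(\overline\Omega)$ that is positive in $\Omega$, vanishes on $\partial\Omega$, and has no critical point in $\overline\Omega\setminus\omega_0$. Fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,1/8]$ and to $0$ on $[1/4,\infty)$, and let $R':=6400R\sup\abs{\chi'}$. Let $\varphi:=e^{K\eta}$, whose Hessian is
\[
\varphi''=K^2\varphi\,\nabla\eta\otimes\nabla\eta+K\varphi\,\eta'' .
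\]
We fix $K$ so large that, in $\overline\Omega\setminus\omega_0$,
\begin{equation}\label{base}
\varphi''(N,N)+\varphi''(\xi,\xi)\geq(R'+1)\abs{\nabla\varphi}
\end{equation}
for all orthonormal pairs $N,\xi$ with $N\cdot\nabla\varphi\geq\abs{\nabla\varphi}/2$.

Let $M\geq1$ and $\tau\geq M/(100R\eps^2)$ be parameters. In this subsection and the next, $C$ and $c$ do not depend on them. Put $\delta:=1/100$ and
\begin{equation}\label{rho}
\rho_j:=\max\{100r_j,\,M/\tau\},\qquad\text{so that}\qquad M/\tau\leq\rho_j\leq100R\eps^2 .
\end{equation}
Let $J:=\{j\colon x_j\notin\omega_0\}$. The other holes lie in $\omega_1$. For $j\in J$, write $\nabla\varphi(x_j)=a_je_j$ with $\abs{e_j}=1$ and $c\leq a_j\leq C$, and choose a unit vector $e_j'\perp e_j$. Define
\[
c_j^\pm:=x_j\pm\delta\rho_je_j',\qquad p_j^\pm:=c_j^\pm-3\rho_je_j,\qquad
\psi_j(s):=-\int_s^\infty\frac{4\rho_j}{\rho_j+t}\,\chi(t/\eps)\dd t ,
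\]
and
\[
\varphi_\pm(x):=\varphi(x)+\sum_{j\in J}a_j\,\psi_j\big(|x-c_j^\pm|\big).
\]
For each sign, the terms of the sum have disjoint supports inside $\Omega$. The functions $\varphi_\pm$ are uniformly bounded and uniformly Lipschitz. We use $\varphi_\pm$ on the set
\[
W_\pm:=\overline\Omega\setminus\Big(\omega_1\cup\bigcup_{j\in J}\big(B(x_j,2\delta\rho_j)\cup B(p_j^\pm,\delta\rho_j/4)\big)\Big),
\]
which does not meet the holes.

Fix a sign and write $\phi:=\varphi_\pm$, $W:=W_\pm$. At a point with $s:=|x-c_j^\pm|\leq\eps/4$ for some $j\in J$, let $\rho:=\rho_j$ and
\[
m:=1+\rho s^{-2},\qquad\mathcal E:=1+\rho s^{-3},\qquad\gamma=\gamma_\pm:=1+\rho^2s^{-3}\chi(s/\eps).
\]
At all other points let $m=\mathcal E=\gamma=1$. In $W$ we have $s\geq\delta\rho$, and the derivatives of order $k\geq1$ of the $j$-th well are bounded by $C_k\rho s^{-k}$. Moreover, $\gamma$ is comparable to $1+\rho^2s^{-3}$, because $\rho^2\eps^{-3}\leq C$. Using $\tau\rho\geq M$ and $\tau\geq M$, we find that in $W$
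\begin{equation}\label{sizes}
|\nabla^2\phi|+\gamma\leq Cm,\qquad m^2+|\nabla^3\phi|+\abs{\nabla\gamma}+\tau^{-1}|\nabla^4\phi|\leq C\mathcal E,\qquad\mathcal E\leq CM^{-1}\tau\gamma .
\end{equation}

\begin{lemma}\label{lem:convex}
In $W$ we have $c\leq\abs{\nabla\phi}\leq C$. Moreover, there is $c_3>0$ such that, with $N:=\nabla\phi/\abs{\nabla\phi}$,
\[
\phi''(N,N)+\phi''(\xi,\xi)\geq2c_3\gamma\qquad\text{in $W$, for all unit vectors }\xi\perp N .
\]
\end{lemma}
\begin{proof}
Outside the wells this is \eqref{base}. In the $j$-th well we have $\nabla\varphi=a_je_j+O(\eps)$. The Hessian of $\psi_j(|x-c_j^\pm|)$ has the eigenvalue $\psi_j''\leq0$ in the radial direction, and the eigenvalue $\psi_j'/s\geq0$ in all the others. Its trace on \emph{any} two-dimensional plane is therefore at least
\begin{equation}\label{trace}
\psi_j''+\frac{\psi_j'}s=\frac{4\rho^2}{s(\rho+s)^2}\,\chi(s/\eps)+\frac{4\rho}{(\rho+s)\eps}\,\chi'(s/\eps).
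\end{equation}
The first term is at least $c(\gamma-1)$. The second vanishes for $s\leq\eps/8$, and by \eqref{rho} it is at least $-32\rho\eps^{-2}\sup\abs{\chi'}\geq-R'/2$.

Suppose that $s\geq15\rho$. Then $\psi_j'\leq1/4$, so $\abs{\nabla\phi-\nabla\varphi}\leq\abs{\nabla\varphi}/3$. Hence $\abs{\nabla\phi}\geq c$ and \eqref{base} applies to $N$. Since $a_j\leq2\abs{\nabla\varphi}$, the claim follows by adding \eqref{base} and $a_j$ times \eqref{trace}.

Suppose that $s\leq15\rho$, and let $z:=(x-c_j^\pm)/\rho$. Then
\[
\nabla\phi=a_j\Big(e_j+\frac4{1+\abs z}\,\frac z{\abs z}\Big)+O(\eps).
\]
The vector in brackets vanishes only at $z=-3e_j$, which corresponds to $x=p_j^\pm$. It is bounded away from zero on the compact set where $\delta\leq\abs z\leq15$ and $\abs{z+3e_j}\geq\delta/4$. Finally, in this region \eqref{trace} is at least $c\rho^2s^{-3}\geq c\eps^{-2}$, which dominates $\abs{\varphi''}\leq C$ for small $\eps$.
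\end{proof}

\begin{lemma}\label{lem:carleman}
There is $M_0$ such that, if $M\geq M_0$, every $u\in H^2(\Omega)\cap H^1_0(\Omega)$ supported in $W_\pm$ satisfies
\[
\tau^3\int_\Omega\gamma_\pm\,e^{2\tau\varphi_\pm}u^2\leq C\int_\Omega e^{2\tau\varphi_\pm}\abs{\Delta u}^2 .
\]
\end{lemma}
\begin{proof}
We follow the standard commutator computation and keep track of the errors. Let $v:=e^{\tau\phi}u$ and $e(v):=\abs{\nabla v}^2+\tau^2v^2$. Then $e^{\tau\phi}\Delta u=\mathcal Sv+\mathcal Av$, where
\[
\mathcal Sv:=\Delta v+\tau^2\abs{\nabla\phi}^2v,\qquad\mathcal Av:=-2\tau\nabla\phi\cdot\nabla v-\tau(\Delta\phi)v .
\]
Integration by parts gives
\begin{equation}\label{comm}
2\int\mathcal Sv\,\mathcal Av=\int\Big(4\tau\phi''(\nabla v,\nabla v)+4\tau^3\phi''(\nabla\phi,\nabla\phi)v^2-\tau(\Delta^2\phi)v^2\Big)-2\tau\int_{\partial\Omega}\partial_\nu\phi\,(\partial_\nu v)^2 .
\end{equation}
The boundary contribution is nonnegative, since $\partial_\nu\phi=\partial_\nu\varphi<0$. By \eqref{sizes}, $\tau|\Delta^2\phi|v^2\leq C\mathcal Ee(v)$.

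Set $h:=\phi''(N,N)-c_3\gamma$. By \eqref{sizes}, $\abs h\leq Cm$ and $\abs{\nabla h}\leq C\mathcal E$. Splitting $\nabla v$ into its components along and across $N$, we get from Lemma~\ref{lem:convex}
\[
\phi''(\nabla v,\nabla v)\geq(c_3\gamma-h)\abs{\nabla v}^2-Cm\abs{N\cdot\nabla v}\abs{\nabla v}.
\]
Since $\tau\abs{N\cdot\nabla v}\leq C\abs{\mathcal Av}+C\tau m\abs v$, it follows that
\[
4\tau\phi''(\nabla v,\nabla v)\geq4\tau(c_3\gamma-h)\abs{\nabla v}^2-\abs{\mathcal Av}^2-C\mathcal Ee(v).
\]
We also have $\phi''(\nabla\phi,\nabla\phi)=(c_3\gamma+h)\abs{\nabla\phi}^2$. The terms containing $h$ add up to
\[
4\tau\int h\big(\tau^2\abs{\nabla\phi}^2v^2-\abs{\nabla v}^2\big)=4\tau\int\big(hv\,\mathcal Sv+v\,\nabla h\cdot\nabla v\big)\geq-\int\abs{\mathcal Sv}^2-C\int\mathcal Ee(v).
\]
Inserting these bounds in \eqref{comm}, we arrive at
\[
\int\abs{\mathcal Sv+\mathcal Av}^2\geq\int\big(c\tau\gamma-C\mathcal E\big)e(v).
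\]
The lemma follows from the last inequality in \eqref{sizes}.
\end{proof}

\subsection{High frequencies}

\begin{proof}[Proof of Theorem~\ref{th:uc}]
By Lemma~\ref{lem:low} we may assume $\lambda\geq c_1\eps^{-12/5}$. Let $M\geq M_0$ be a constant, to be fixed in Step~3, and set
\[
\tau:=M\max\{1,c_1^{-5/6}\}\,\lambda^{5/6}.
\]
Then $\tau\geq M\eps^{-2}$, so Section~\ref{sect:wells} applies. The threshold $\eps_0$ is chosen after $M$.

\medskip\noindent\emph{Step 1: Cutting off.}
Let $\zeta$ be smooth, equal to $0$ on $\omega_1$ and to $1$ outside $\omega_2$. Multiply $\zeta$ by cut-off functions, one for each of the balls removed in the definition of $W_\pm$. We choose them equal to $0$ on these balls, equal to $1$ outside $B(x_j,3\delta\rho_j)$ and $B(p_j^\pm,\delta\rho_j/2)$ respectively, and with derivatives of order $k$ bounded by $C\rho_j^{-k}$. Call the product $\zeta_\pm$, and let
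\[
I(G):=\sum_\pm\int_G\gamma_\pm\,\zeta_\pm^2\,e^{2\tau\varphi_\pm}\abs U^2,\qquad I:=I(\Omega).
\]
Lemma~\ref{lem:carleman}, applied to the components of $\zeta_\pm U$, gives
\begin{equation}\label{main}
\tau^3I\leq C\lambda^2I+C\sum_\pm\norm{e^{\tau\varphi_\pm}[\Delta,\zeta_\pm]U}^2 .
\end{equation}
Let $J'$ be the set of $j\in J$ such that $P_j:=B(x_j,5\rho_j)$ does not meet $\omega_2$. Outside $\bigcup_{j\in J'}P_j$, the commutators are supported in a fixed compact subset of $\omega$. By \eqref{cacc} and $\rho_j^{-1}\leq\tau$, that part contributes at most $e^{C\tau}\norm U_\omega^2$.

\medskip\noindent\emph{Step 2: The commutators near a hole.}
Fix $j\in J'$, write $\rho:=\rho_j$, and let
\[
Z:=B(x_j,4\delta\rho),\qquad Z_\pm:=B(p_j^\pm,3\delta\rho/4),\qquad A:=B(x_j,\rho)\setminus\overline B(x_j,\rho/2).
\]
Use \eqref{cacc} with $\theta$ equal to $e^{\tau\varphi_\pm}$ times a cut-off function supported in $Z\cup Z_\pm$. Since $\lambda^{1/2}+\rho^{-1}\leq2\tau$, we obtain
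\begin{equation}\label{commloc}
\norm{e^{\tau\varphi_\pm}[\Delta,\zeta_\pm]U}_{P_j}^2\leq C\tau^2\rho^{-2}\Big(\norm{e^{\tau\varphi_\pm}U}_Z^2+\norm{e^{\tau\varphi_\pm}U}_{Z_\pm}^2\Big).
\end{equation}
We claim that both terms in brackets are at most $C\rho\,I(P_j)$. Note that $\gamma_\pm\geq c/\rho$ in $P_j$.

Every point of $Z_\pm$ is closer to $c_j^\pm$ than to $c_j^\mp$, and $\psi_j$ is nondecreasing. Hence $\varphi_\pm\leq\varphi_\mp$ in $Z_\pm$. Also $\zeta_\mp=1$ in $Z_\pm$, because $|p_j^+-p_j^-|=2\delta\rho$. This proves the claim for $Z_\pm$.

For $Z$, let $y:=(x-x_j)/\rho$. If $\abs y\leq1$, then
\[
\varphi_\pm(x)=\text{const}+a_j\rho\,\big(\Theta_\pm(y)+O(\rho)\big),\qquad\Theta_\pm(y):=e_j\cdot y+4\log\big(1+|y\mp\delta e_j'|\big).
\]
In $Z$ we have $\Theta_\pm\leq24\delta=0.24$. In $A$, the inequality $\log(1+t)\geq t/2$ for $0\leq t\leq2$ gives $\Theta_\pm\geq\abs y-2\delta\geq0.48$. Thus
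\[
\sup_Z\varphi_\pm\leq\inf_A\varphi_\pm-c\rho .
\]
Lemma~\ref{lem:local} applies with this $\rho$. Indeed, either $\rho=100r_j$, or $\rho=M/\tau$ and then $\lambda\rho^2\leq\lambda^{-2/3}\leq c_0$. As $(\lambda\rho^2)^{2/3}\leq\rho^{1/3}\tau\rho$, it yields
\begin{equation}\label{hole}
\norm{e^{\tau\varphi_\pm}U}_Z\leq C\exp\big((C\rho^{1/3}-c)\tau\rho\big)\norm{e^{\tau\varphi_\pm}U}_A\leq C\norm{e^{\tau\varphi_\pm}U}_A .
\end{equation}
Since $\zeta_\pm=1$ in $A$, the claim follows.

\medskip\noindent\emph{Step 3: Conclusion.}
By the claim, the right-hand side of \eqref{commloc} is at most $C\tau^2\rho^{-1}I(P_j)\leq CM^{-1}\tau^3I(P_j)$. The balls $P_j$ are disjoint, so \eqref{main} becomes
\[
\tau^3I\leq C\lambda^2I+CM^{-1}\tau^3I+e^{C\tau}\norm U_\omega^2 .
\]
We fix $M$ so as to absorb the second term. The first is absorbed for small $\eps$, because $\lambda^2\leq\tau^{12/5}$. Hence $I\leq e^{C\tau}\norm U_\omega^2$.

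At each point outside $\omega$ and outside the balls $B(x_j,3\delta\rho_j)$, $j\in J'$, at least one of $\zeta_\pm$ equals $1$. Those balls are controlled by \eqref{hole}. Therefore $\norm U^2\leq\norm U_\omega^2+e^{C\tau}I$, and the theorem follows.
\end{proof}

\section{The control problem: proof of Theorem~\ref{th:control} and of Proposition~\ref{prop:conv}}\label{sect:control}

Let $\Pi_\lambda$ be the spectral projection of $L$ onto $[0,\lambda]$.

\begin{lemma}\label{lem:lowobs}
There is $C_0\geq1$ such that, if $\lambda\geq1$, $\vartheta\geq C_0\lambda^{-1/6}$ and $v=\Pi_\lambda v$, then
\[
\norm v^2\leq e^{C_0\lambda^{5/6}}\int_0^\vartheta\norm{e^{-tL}v}_\omega^2\dd t .
\]
\end{lemma}
\begin{proof}
Set $u_k:=(2\lambda)^{-k}L^kv$. Then $\norm{u_k}\leq2^{-k}\norm v$ and $Lu_k=2\lambda u_{k+1}$, so $U=(u_k)$ is a $2\lambda$-system. Let $N:=\lceil C_1\lambda^{5/6}\rceil$, with $C_1$ so large that Theorem~\ref{th:uc} gives $\norm U\leq2^{N-1}\norm U_\omega$. The components with $k>N$ have total norm at most $2^{-N}\norm v$. Therefore
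\begin{equation}\label{powers}
\norm v\leq2^{N+1}\max_{k\leq N}\lambda^{-k}\norm{L^kv}_\omega .
\end{equation}

Let $t_0:=N/\lambda$, and let $F(s)=\sum_kF_ks^k$ be the restriction of $e^{-st_0L}v$ to $\omega$. Then
\[
\norm{F_k}_\omega=\frac{N^k}{k!}\,\lambda^{-k}\norm{L^kv}_\omega\leq\frac{N^k}{k!}\norm v .
\]
As $N^k\geq k!$ for $k\leq N$, the maximum in \eqref{powers} is at most $\max_{k\leq N}\norm{F_k}_\omega$.

Expansion in Legendre polynomials shows that the coefficients of a polynomial $P$ of degree at most $d$, $d\geq1$, with values in a Hilbert space, are bounded by $C_2^d\norm P_{L^2(0,1)}$. Here $C_2\geq1$ is an absolute constant. Take $d:=\ell N$, with $\ell$ a fixed integer larger than $8eC_2$, and let $P$ be the Taylor polynomial of $F$ of degree $d$. On $[0,1]$,
\[
\norm{F-P}_\omega\leq\sum_{k>d}\Big(\frac{eN}k\Big)^k\norm v\leq\Big(\frac e\ell\Big)^d\norm v\leq8^{-N}C_2^{-d}\norm v .
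\]
Hence \eqref{powers} gives
\[
\norm v\leq2^{N+1}C_2^d\norm F_{L^2(0,1;L^2(\omega))}+\tfrac12\norm v .
\]
The lemma follows, since $1/\lambda\leq t_0\leq(C_1+1)\lambda^{-1/6}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:control}]
Let $z(t):=e^{-tL}z$, $t\geq0$ and $\vartheta\in(0,1]$. Set $\Lambda:=16C_0+1$ and $\lambda:=(\Lambda/\vartheta)^6$. We apply Lemma~\ref{lem:lowobs} to $v:=\Pi_\lambda z(t+\vartheta)$. Since $\norm{(1-\Pi_\lambda)z(s)}\leq e^{-\lambda\vartheta}\norm{z(t)}$ for $s\geq t+\vartheta$, we obtain
\[
\norm{z(t+2\vartheta)}^2\leq2e^{C_0\lambda^{5/6}}\int_t^{t+2\vartheta}\norm{z(s)}_\omega^2\dd s+3e^{C_0\lambda^{5/6}-2\lambda\vartheta}\norm{z(t)}^2 .
\]
Let $p(\vartheta):=\frac12\exp(-C_0\Lambda^5\vartheta^{-5})$. The choice of $\Lambda$ ensures that $\frac32\exp(-2\Lambda^6\vartheta^{-5})\leq p(\vartheta/2)$. Hence
\[
p(\vartheta)\norm{z(t+2\vartheta)}^2-p(\vartheta/2)\norm{z(t)}^2\leq\int_t^{t+2\vartheta}\norm{z(s)}_\omega^2\dd s .
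\]
Take $t=2^{-i-1}T$ and $\vartheta=2^{-i-2}T$, and sum over $i\geq0$. The left-hand sides telescope to $p(T/4)\norm{z(T)}^2$, which proves \eqref{obs}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
For $t>0$, the operator $e^{-tL_\eps}$ is a fixed continuous function of $(L_\eps+1)^{-1}$, vanishing at $0$. Hence $e^{-tL_\eps}\to e^{-tL_0}$ strongly. By Theorem~\ref{th:control}, the optimal controls $f_\eps$ are bounded. Passing to the limit in Duhamel's formula, tested against a fixed function, we see that each of their weak limit points is a null control for $L_0$. In particular, the bound of Theorem~\ref{th:control} holds for $L_0$ too.

Let $f_0$ be the optimal control for $L_0$, and let $y$ be the corresponding solution. For $0<\vartheta<T/2$, the control $f_0(\cdot+\vartheta)$ drives $y(\vartheta)$ to zero in time $T-\vartheta$. Adding the optimal control for $y^0-y(\vartheta)$ in the same time, we obtain a null control $f^\vartheta$ for $y^0$ in time $T-\vartheta$, with
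\[
\limsup_{\vartheta\to0}\|f^\vartheta\|_{L^2}\leq\norm{f_0}_{L^2}.
\]
If we use $f^\vartheta$ in the problem for $L_\eps$, the state at time $T-\vartheta$ tends to zero as $\eps\to0$. By Theorem~\ref{th:control}, it can be driven to zero in the remaining time $\vartheta$, at a cost that tends to zero with $\eps$. Letting $\eps\to0$ and then $\vartheta\to0$, we get $\limsup\norm{f_\eps}_{L^2}\leq\norm{f_0}_{L^2}$. By uniqueness of the optimal control, $f_0$ is the only weak limit point, and the convergence is strong.
\end{proof}

\section{The model example revisited}\label{sect:example}

\begin{proof}[Proof of Theorem~\ref{th:intro}]
The bound follows from Theorem~\ref{th:control} and Section~\ref{sect:fits}. For every $g\in L^2(\Omega)$, the solution of $(L_\eps+1)u_\eps=g$ converges in $L^2(\Omega)$ to the solution of $(-\Delta+V+1)u=g$ in $H^1_0(\Omega)$. This is proved in \cite{CM} for $\beta=\infty$, and in \cite[Theorem~1]{CCZ} for $\beta<\infty$. Those proofs identify the limit through test functions with compact support in $\Omega$, so they are unaffected by our omission of the holes near $\partial\Omega$. Proposition~\ref{prop:conv} gives the convergence of the controls.
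\end{proof}

\paragraph*{Other asymptotic regimes.}
Conditions \eqref{C2} and \eqref{C3}, and hence the uniform bound, also hold for the holes \eqref{model} in the following cases.
\begin{enumerate}[label=(\roman*)]
\item Dirichlet holes of at most the critical size if $n\leq4$, and of size $r_\eps\leq\eps^2$ if $n\geq5$.
\item Neumann holes of size $r_\eps\leq\eps^2$, in every dimension.
\item Problem \eqref{Peps} with $\beta<\infty$, when $n=3$ and $\eps^3\leq r_\eps\leq\eps^2$, or $n=2$ and $r_\eps\leq\eps^2$. For $n=2$ and $r_\eps=\eps^2$, the Robin coefficient does not depend on $\eps$, and this is the critical scaling of \cite{Kaizu}.
\end{enumerate}
In case (iii) the capacity of the holes per unit volume may be unbounded. It is then the normalisation by surface area, through the Robin corrector of Lemma~\ref{lem:fill}, that keeps the bulk term small enough to be absorbed. The restriction $r_j\leq R\eps^2$ is tied to the last term in \eqref{trace}: closing a well of width $\rho$ within a cell of size $\eps$ uses an amount $\rho/\eps^2$ of the convexity of the weight.

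\end{document}
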